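\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\jet}{\mathbf j}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}

\begin{document}

\title[The K\"ahler condition on complete spacetimes]{On the K\"ahler condition along complete Ricci flow spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every complex dimension at least two, we construct a smooth Ricci flow spacetime with complete time slices whose initial slice is K\"ahler and whose later slices are not. We also show that the rigidity of complete spacetimes, known for surfaces, fails in every real dimension at least three.
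\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a complete K\"ahler manifold. When $M$ is compact, Hamilton's Ricci flow \cite{Ham} starting from $g_0$ remains K\"ahler. Shi \cite{Shi2} extended this to complete flows of bounded curvature, and Huang and Tam \cite{HT} to complete flows with $|\Rm|\le C/t$. See Kotschwar \cite{Ko} for general holonomy groups.

There is now evidence that completeness can take the place of a curvature bound. Chen \cite{Chen} and Topping \cite{Top2} proved uniqueness theorems of this kind in dimensions three and two. Recently Huang and Peng showed that complete K\"ahler--Ricci flows are determined by their initial metric \cite{HP1}. They also proved strong uniqueness of the Ricci flow in all dimensions when $g_0$ has bounded curvature and positive injectivity radius \cite{HP2}. One may therefore ask whether completeness alone forces a flow with K\"ahler initial data to stay K\"ahler.

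We study this question for the gauge invariant form of the equation,
\begin{equation}\label{RF}
\p_tg=-2\Ric(g)+L_Wg,
\end{equation}
where the metric $g$ and the vector field $W$ are smooth on $M\times[0,T]$. Equation \eqref{RF} says that $M\times[0,T]$, with the time vector field $\p_{\mathfrak t}=\p_t-W$, is a Ricci flow spacetime in the sense of Kleiner and Lott \cite{KL}. The integral curves of $\p_{\mathfrak t}$ are its \emph{worldlines}. If all of them are defined on the whole time interval, the spacetime is \emph{cylindrical}, and $W$ can be removed by diffeomorphisms. Peachey \cite{Pe} proved that spacetimes with complete two-dimensional slices are cylindrical, under a continuity assumption on the slices.

For spacetimes, the answer to the question is negative.

\begin{thm}\label{main}
For every $n\ge2$ there are a complete K\"ahler metric $g_0$ on a complex manifold $M$ diffeomorphic to $\R^{2n}$, a time $T>0$, and a smooth solution of \eqref{RF} on $M\times[0,T]$ with $g(0)=g_0$, such that:
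\begin{enumerate}
\item[(i)] $g(t)$ is complete for every $t\in[0,T]$;
\item[(ii)] for every $t\in(0,T]$, $g(t)$ is not K\"ahler for any complex structure;
\item[(iii)] every worldline extends forward to time $T$, but the spacetime is not cylindrical over any time interval of positive length.
\end{enumerate}
\end{thm}

A simpler version of the construction shows that Peachey's theorem is special to surfaces.

\begin{thm}\label{three}
For every $n\ge3$ there is a smooth solution of \eqref{RF} on $\R^n\times[0,T]$ satisfying {\rm(i)} and {\rm(iii)}.
\end{thm}

We do not settle the question for complete flows with $W=0$: by (iii), our example is not of that form. It does show that a proof in that case must use the fact that worldlines extend back to the initial time. Completeness of the slices and smoothness up to $t=0$ are not enough.

The example is a family of cigars whose width $\ell$ tends to zero exponentially along an end of the base. The tips move with speed $2/\ell$, so a tilt in the surface of tips can arrive from infinity in finite time. A tilted cigar and the region in front of it require different complex structures.

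Thin, fast cigars were used on surfaces by Topping \cite{Top1}, and tilted cigars appear at infinity in Lai's flying wings \cite{Lai}. We first build an approximate solution to high order and then correct it, as in the work of de Mottoni and Schatzman \cite{dMS} on interfaces. For the correction we use the scalar curvature as a barrier. This idea is due to Anderson and Chow \cite{AC} in dimension three, and was developed by Bamler and Kleiner \cite{BK}. We show that their inequality holds on our four-dimensional approximate solution up to a bounded error.

\section{The K\"ahler background}

\subsection{A homogeneous flow}
Let $w=s+i\varphi$ with $s>0$, and put
$$x=\log s,\qquad \ell=s^{-1/2},\qquad \varrho=1+3t,\qquad \nu=\varrho^{-1}.$$
Let $p+i\theta$ be a second holomorphic coordinate, with $\theta\in\R/2\pi\mathbb Z$. A function $\Phi(p,s)$ with positive definite Hessian defines the K\"ahler metric
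\begin{equation}\label{toric}
\Phi_{pp}(dp^2+d\theta^2)+2\Phi_{ps}(dp\,ds+d\theta\,d\varphi)+\Phi_{ss}|dw|^2 .
\end{equation}
Its Ricci tensor is obtained by replacing $\Phi$ with $-\frac12\log\det D^2\Phi$. For $\Phi=p^2/(2s)-\varrho\log s$ and $a=p/s$ we obtain
\begin{equation}\label{hom}
g^\infty=s\,da^2+s^{-1}(d\theta-a\,d\varphi)^2+\varrho s^{-2}|dw|^2,\qquad \Ric(g^\infty)=-\tfrac32s^{-2}|dw|^2 .
\end{equation}
Thus $g^\infty$ is a Ricci flow. It is locally homogeneous: on the universal cover it is invariant under translations of $\theta$ and $\varphi$, under $(a,\theta)\mapsto(a+c,\theta+c\varphi)$, and under $(a,\theta,w)\mapsto(a/c,c\theta,c^2w)$.

We will close up the $\theta$-circles near $a=A(x,t)$, where $A=2t+B(x,t)$ and $B$ is to be chosen. Define $y$ and $\zeta$ by
$$a=A+\ell^2y,\qquad \zeta=e^{y+i\theta},$$
and let $M=\{(\zeta,w):\zeta\in\C,\ s>s_0\}$, with $s_0=e^{x_0}$ large. We call $\{\zeta=0\}$ the \emph{axis}. From now on partial derivatives refer to the coordinates $(y,\theta,x,\varphi,t)$. Set
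\begin{equation}\label{qm}
q=\ell^{-1}B_x,\qquad k=\sqrt{1+\nu q^2},\qquad m=\ell^{-1}(A_t-2k).
\end{equation}
We write $\jet$ for the collection of $q$, $m$ and their derivatives in $(x,t)$. A function of $\jet$ always depends on finitely many of these.

\subsection{Profiles}\label{prof}
A \emph{profile} is a smooth tensor field on $\C\times\R^2$, with coordinates $(\zeta,X_1,X_2)$, which is invariant under rotations of $\zeta$ and translations of $X$. Let $\D$ be the space of profiles whose components in $(y,\theta,X)$, with all their derivatives, are $O(e^{-cy})$ as $y\to\infty$ for every $c<3/2$. For a smooth family in $\D$ we require the same of all derivatives in the parameters.

A family of profiles depending on $(x,t)$ defines a smooth tensor field on $M$ through the substitution
$$d\theta\to d\theta-A\,d\varphi,\qquad dX_1\to\ell^{-1}dx,\qquad dX_2\to\ell\,d\varphi$$
and its dual. From a metric profile $G$ and a vector profile $Y$ we form
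$$\bar g=\ell^2G,\qquad \xi=\p_t+\ell^{-2}Y,\qquad E=L_\xi\bar g+2\Ric(\bar g).$$
The flow \eqref{hom}, for which $E=0$, corresponds away from the axis to
\begin{equation}\label{Ginf}
\begin{split}
G^\infty&=\big(dy+(q-\ell y)dX_1\big)^2+(d\theta-\ell y\,dX_2)^2+\varrho|dX|^2,\\
Y^\infty&=-(2k+\ell m)\p_y .
\end{split}
\end{equation}

Near $(x_1,t_1)$ we compute in the \emph{rescaled chart}
$$X_1=\frac{x-x_1}{\ell_1},\quad X_2=\ell_1\varphi,\quad \tilde\theta=\theta-A_1\varphi,\quad \tau=\frac{t-t_1}{\ell_1^2},$$
where $\ell_1$ and $A_1$ are the values at $(x_1,t_1)$. In this chart $\ell/\ell_1=e^{-\ell_1X_1/2}$ and
$$d\theta-A\,d\varphi=d\tilde\theta-\ell_1^{-1}(A-A_1)\,dX_2.$$
The derivatives of $\ell_1^{-1}(A-A_1)$ in $X_1$ and $\tau$ are $\ell q$ and $\ell_1(2k+\ell m)$. So each derivative of the components of $\ell_1^{-2}\bar g$ or $\ell_1^2\xi$ in $X_1$ or $\tau$ produces a factor $\ell_1$.

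Call $(G,Y)$ \emph{admissible} if the following hold: both are polynomials in $\ell$ with coefficients smooth in $(t,\jet)$; $G$ is positive definite at $\ell=0$; and for $y\ge1$ the pair differs from $(G^\infty,Y^\infty)$ by a smooth family in $\D$. For such a pair:
\begin{itemize}
\item[(E)] The profile of $E$ is given by a smooth $\D$-valued function of $(\ell,t,\jet)$, defined for small $\ell\ge0$. At $\ell=0$ it equals $L_YG+2\Ric(G)$, computed on $\C\times\R^2$ with $(t,\jet)$ frozen.
\end{itemize}
Indeed, smoothness and the value at $\ell=0$ are read off in the rescaled chart. For the decay we subtract, with a cutoff in $y$, the corresponding expression for $(G^\infty,Y^\infty)$. That expression vanishes at $\ell=0$, and whenever $\jet$ comes from a function $B$. The difference lies in $\D$ because $G^\infty$ and its inverse are polynomial in $\ell y$. This subtraction is understood whenever the components of $\jet$ are treated as independent variables.

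\subsection{Capping by cigars}
Let $u=e^{2y}/(1+e^{2y})$. The cigar $\Sigma$ is $\C$ with the metric $g_\Sigma=u(dy^2+d\theta^2)$. Its curvature is $K_\Sigma=2(1-u)$, and $L_{\p_y}g_\Sigma=\Ric(g_\Sigma)$. Put $G_0=g_\Sigma+\varrho|dX|^2$.

\begin{lma}\label{kahler}
Let $B=0$. There is a metric profile $G^K$, polynomial in $\ell$ and equal to $G_0$ at $\ell=0$, such that $(G^K,-2\p_y)$ is admissible, $\ell^2G^K$ is K\"ahler, and the profile of $E$ is $O(\ell^{20})$ in $\D$.
\end{lma}

\begin{proof}
Here $p=y+2ts$, the function $e^{p+i\theta}=e^{2ts}\zeta$ is a coordinate across the axis, and $\xi$ is the time derivative at fixed $(p,\theta,w)$. In \eqref{toric} take
$$\Phi=\ell^2\Psi(y,x,t)+2ty+2t^2s-\varrho\log s,$$
where $\Psi$ is a smooth function of $|\zeta|^2$, $x$ and $t$. Put $\alpha_1=\Psi_{xy}-\Psi_y$ and $\alpha_2=\Psi_{xx}-3\Psi_x+2\Psi$. The profile is
$$\Psi_{yy}(dy^2+d\theta^2)+2\ell\alpha_1(dy\,dX_1+d\theta\,dX_2)+(\varrho+\ell^2\alpha_2)|dX|^2,$$
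and $E$ is \eqref{toric} with $\Phi$ replaced by
\begin{equation}\label{pot}
\ell^2\Psi_t-2\Psi_y+2y-\log\big(\Psi_{yy}+\nu\ell^2(\Psi_{yy}\alpha_2-\alpha_1^2)\big).
\end{equation}
The choice $\Psi=y^2/2$ gives $G^\infty$ and makes \eqref{pot} vanish.

Let $\Psi_0'=\frac12\log(1+e^{2y})$, with $\Psi_0-y^2/2\to0$ as $y\to\infty$. For $\Psi=\Psi_0$, expression \eqref{pot} lies in $\D$ and vanishes at $\ell=0$. Adding $\ell^{2j}\Psi_j(y,t)$ changes its coefficient of $\ell^{2j}$ by $-(u^{-1}\Psi_j''+2\Psi_j')$. For $F\in\D$, the equation $u^{-1}\Psi_j''+2\Psi_j'=F$ has the solution $\Psi_j\in\D$ determined by
$$\Psi_j'=\frac1{1+e^{2y}}\int_{-\infty}^ye^{2y}F\,dy .$$
We take $\Psi=\sum_{j=0}^{10}\ell^{2j}\Psi_j$.
\end{proof}

We fix $s_0$ so large that $G^K$ is positive definite for $s\ge s_0/2$ and $0\le t\le1$.

\section{Tilted cigars}

In this section we reduce the Ricci flow, up to an error of order $\ell^{20}$, to a scalar equation for $B$.

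\subsection{The model and its linearization}
Fix a smooth function $\sigma(y)$ with $\sigma=0$ for $y\le0$ and $\sigma=y$ for $y\ge1$. For small $|q|$ we use the coordinates
$$y'=y+(k^{-1}-1)\sigma(y),\qquad X'=X_1+\nu qk^{-2}\sigma(y)$$
in place of $(y,X_1)$, and define
\begin{align*}
G_q&=u(y')(dy'^2+d\theta^2)+\varrho k^2dX'^2+\varrho\,dX_2^2,\\
Y_q&=-2\p_{y'}-2\nu qk^{-1}\p_{X'} .
\end{align*}
Then $G_q$ is isometric to $\Sigma\times\R^2$, and $L_{Y_q}G_q+2\Ric(G_q)=0$. For $y\ge1$,
\begin{equation}\label{tilt}
\p_{y'}=k\,\p_y-\nu qk^{-1}\p_{X_1},\qquad Y_q=-2k\,\p_y,
\end{equation}
and $G_q=G^\infty|_{\ell=0}+O(e^{-2y/k})$. In particular $Z_q=L_{\p_y}G_q$ lies in $\D$.

Let $\mathcal L_q=\Delta_L-L_{Y_q}$, where $\Delta_L$ is the Lichnerowicz Laplacian of $G_q$. Let $V(h)=(\operatorname{div}h-\frac12d\tr h)^\sharp$. The linearization of $L_YG+2\Ric(G)$ at $(G_q,Y_q)$ in the direction $(h,-V(h))$ is $-\mathcal L_qh$.

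\begin{lma}\label{lin}
For small $|q|$, every symmetric two-tensor $F\in\D$ can be written as $F=\mathcal L_qh+cZ_q$ with $h\in\D$ and $c\in\R$. The pair $(h,c)$ is linear in $F$ and smooth in parameters. When $q=0$,
$$c=\frac1{4\pi}\int_\Sigma\tr_\Sigma F\,dA .$$
\end{lma}

\begin{proof}
First let $q=0$, and allow any decay rate $b\in(0,2)$. We have $\mathcal L_0=\Delta+2\nabla_{\p_y}+2\Rm$, where
$$\Rm(h)=K_\Sigma\big((\tr_\Sigma h)g_\Sigma-h|_\Sigma\big).$$
So $\mathcal L_0$ preserves the multiples of $g_\Sigma$ and their orthogonal complement.

On the complement $\Rm\le0$. If $r$ is the distance from the tip, then $\sinh r=e^y$ and
$$(\Delta+2\p_y)\cosh^{-b}r=-b(2-b\tanh^2r)\cosh^{-b}r .$$
Dirichlet problems on discs, Kato's inequality and this barrier give a unique solution which is $O(e^{-by})$. Elliptic estimates give the same decay for its derivatives.

On the multiples, $\mathcal L_0(vg_\Sigma)=u^{-1}(v'+2uv)'g_\Sigma$. If $\int uf\,dy=0$, then $I=\int_{-\infty}^yuf\,dy$ decays at the same rate as $f$. The function
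$$v=\frac1{1+e^{2y}}\int_{-\infty}^y(1+e^{2y})I\,dy$$
is smooth on $\Sigma$, has this decay, and solves $\mathcal L_0(vg_\Sigma)=fg_\Sigma$. Thus the only obstruction is $\int\tr_\Sigma F\,dA$. For $Z_0=\Ric(g_\Sigma)$ this integral is $4\pi$.

For small $q$ we apply the same solution operator in the coordinates $(y',X')$. Decay rates are multiplied by $k$ and stay below $2$. The obstruction is nonzero on $Z_q$ by continuity. Differentiating the change of coordinates in a parameter only produces powers of $y$.
\end{proof}

\subsection{The equation for the axis}

\begin{prop}\label{reduce}
There is an admissible pair $(G,Y)$, equal to $(G_q,Y_q)$ when $\ell=0$ and to $(G^K,-2\p_y)$ when $\jet=0$, for which the profile of $E$ is $-\N(B)Z_q+O(\ell^{20})$ in $\D$. Here
\begin{equation}\label{N}
\N(B)=B_t-2(k-1)-\ell N_1(t,q,q_x)-\sum_{j=2}^{19}\ell^jN_j(t,\jet).
\end{equation}
The functions $N_j$ are smooth and vanish at $\jet=0$, and
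\begin{equation}\label{N1}
N_1=\nu q_x+\beta_0(t)q+O(q^2+q_x^2)
\end{equation}
for a smooth function $\beta_0$.
\end{prop}

\begin{proof}
Start with
$$G=G^K+(G_q-G_0)-2\ell q\sigma(y)\,dX_1^2,\qquad Y=Y_q-\ell m\,\p_y .$$
This pair is admissible by \eqref{Ginf} and \eqref{tilt}. Let $E_j$ be the coefficient of $\ell^j$ in the profile of $E$. By (E), $E_0=0$.

For $j=1,\dots,19$ in turn, write $E_j=\mathcal L_qh_j+c_jZ_q$ and add $\ell^j(h_j,-V(h_j))$ to $(G,Y)$. This replaces $E_j$ by $c_jZ_q$ and leaves the earlier coefficients unchanged. By Lemma \ref{kahler}, all $h_j$ and $c_j$ vanish at $\jet=0$.

In the rescaled chart, $E_1+mZ_q$ depends only on $(t,q,q_x)$. Hence $c_1=-m+N_1(t,q,q_x)$. Setting $N_j=c_j$ for $j\ge2$ gives \eqref{N}.

It remains to find the coefficient of $q_x$ at $\jet=0$. It comes from linearizing at $(G_0,-2\p_y)$ in the direction
$$q\,\p_qG_q|_{q=0}=2q\,d\sigma\,dX_1,\qquad q\,\p_qY_q|_{q=0}=2\nu q(\sigma'-1)\p_{X_1},$$
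where $\p q/\p X_1=\ell q_x$. The Lie derivative terms have no $\Sigma\Sigma$-component. The variation of $2\Ric$ has $\Sigma\Sigma$-component $2\nu\ell q_x\nabla^2\sigma$, with trace $2\nu\ell q_x\Delta\sigma$. For the expression subtracted in (E), the same trace is zero since $\Delta y=0$. As $\int_\Sigma\Delta\sigma\,dA=2\pi$, Lemma \ref{lin} gives \eqref{N1}.
\end{proof}

\section{A tilt coming from infinity}

The function $B=0$ solves $\N(B)=0$. We now find a second approximate solution with the same initial value. The time $T$ will be decreased finitely many times.

\begin{prop}\label{axis}
There is a smooth function $B$ on $[x_0,\infty)\times[0,T]$ with $B(\cdot,0)=0$ such that:
\begin{enumerate}
\item[(a)] each component of $\jet$ is $O(t)$, uniformly in $x$;
\item[(b)] $\N(B)$ and all its derivatives are $O(\ell^{20})$;
\item[(c)] $q\ge-C\ell$;
\item[(d)] $q\to q_\infty(t)>0$ as $x\to\infty$, locally uniformly in $t\in(0,T]$.
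\end{enumerate}
\end{prop}

Put
$$\lambda=e^{-1/t},\qquad \eta=\frac{\ell}{\lambda t^2}.$$
The tilt $q$ will be of size $\lambda$ where $\eta$ is small. Let $\Sy^\mu$ be the space of smooth functions $v(x,t)$ such that
$$|\p^\alpha v|\le C_{\alpha,N,\epsilon}\,\ell^{\mu-\epsilon}\,t^N(1+\lambda/\ell)^{-N}\qquad\text{for all }\alpha,\ N\text{ and }\epsilon>0 .$$
Multiplication by $t^{-1}$ or $\lambda/\ell$ preserves $\Sy^\mu$. Since $t^{-1}\le\log(1/\ell)$ when $\ell\le\lambda$, a function which is $O(\lambda^2\min(\eta,1)^N)$ for every $N$ satisfies the undifferentiated estimates of $\Sy^2$.

By \eqref{N1}, for a suitable $\beta(t)$ the principal part of $\N$ at small tilt is
$$Q(B)=B_t-\nu\big(B_{xx}+\beta B_x+\ell^{-2}B_x^2\big).$$

\subsection{The solution near infinity}
Consider $B=\lambda^2t^2b(\eta,t)$ with $b$ smooth up to $\eta=0$ and $t=0$. Then $q=-\lambda b_\eta/2$, and
\begin{equation}\label{eik}
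\lambda^{-2}\big(B_t-2(k-1)\big)=(2+2t)b+t^2b_t-(1+2t)\eta b_\eta-\frac{\nu b_\eta^2}{2(1+k)} .
\end{equation}
Set $b(0,t)=1$, and choose $b_\eta(0,t)<0$ so that \eqref{eik} vanishes at $\eta=0$. This choice is smooth in $t$, and $b_\eta(0,0)=-2\sqrt2$.

Every component of $\jet$ is now of the form $\lambda t^{-i}$ times a smooth function of $(\eta,t)$, with $i=0$ for $q$ and $q_x$. Hence $\lambda^{-2}\ell^jN_j$ is $\eta^j$ times a smooth function. For $i\ge1$, the coefficient of $\eta^i$ in $\lambda^{-2}\N(B)$ involves the Taylor coefficients of $b$ only up to order $i+1$. The last of these enters only through the final term of \eqref{eik}, linearly and with a nowhere vanishing factor. By recursion and Borel's lemma, we can choose $b$ so that $\lambda^{-2}\N(B)$ vanishes to infinite order at $\eta=0$.

Fix a smooth function $\psi_1$ with $0\le\psi_1'\le1$ and $\psi_1(\eta)=\eta$ on $[0,1]$. We require $\psi_1'\ge\frac12$ on $[0,2]$, $\psi_1'\le\frac12$ on $[2,3]$, and $\psi_1'=0$ on $[3,\infty)$. For a small $\eta_0$ put $\psi(\eta)=\eta_0\psi_1(\eta/\eta_0)$ and
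$$B^0=\lambda^2t^2b(\psi(\eta),t).$$
Then $B^0_x\ge0$, and each component of its $\jet$ is $O(\lambda t^{-i})$ for some $i$. Let $\chi(\eta)$ be a cutoff equal to $1$ on $[0,\eta_0]$ and to $0$ on $[2\eta_0,\infty)$. Define $\Gamma$ by
$$\lambda^2\Gamma=\N(B^0)+(1-\chi)\sum_{j\ge2}\ell^jN_j .$$
The function $\Gamma(\eta,t)$ is smooth, bounded, independent of $\eta$ for $\eta\ge3\eta_0$, and vanishes to infinite order at $\eta=0$. The added term is supported in $\eta\ge\eta_0$, so it belongs to $\Sy^3$. If $\eta_0$ and then $T$ are small, \eqref{eik} gives
\begin{equation}\label{sign}
|\Gamma-2(1-\psi'^2)|\le C_0\eta_0,\qquad \nu\ell^{-1}B^0_x\ge\lambda/2\quad\text{for }\eta\le2\eta_0,
\end{equation}
where the first inequality holds for all $\eta$, and $C_0$ is independent of $\eta_0$.

If $B\in B^0+\Sy^2$ and $v\in\Sy^\mu$ with $\mu\ge2$, then
\begin{equation}\label{diff}
\N(B+v)-\N(B)\equiv Q(B+v)-Q(B)\pmod{\Sy^{\mu+1}} .
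\end{equation}
To see this, note that multiplication by a component of the $\jet$ of $B$ or $B+v$ raises the order by one. The increments of $q$ and $m$ lie in $\Sy^{\mu-1}$. Now $\N-Q$ consists of a term of fourth order in $q$, $\ell$ times a term of second order in $(q,q_x)$, and $\ell^2$ times a smooth function of $(\ell,t,\jet)$. The increment of each lies in $\Sy^{\mu+1}$.

\subsection{The transition region}

\begin{lma}\label{nonlin}
There is $B^1\in B^0+\Sy^2$ with $\N(B^1)\in\Sy^3$ and $B^1_x\ge-C\ell^2$.
\end{lma}

\begin{proof}
We solve
\begin{equation}\label{veq}
Q(B^0+v)-Q(B^0)=-\lambda^2\Gamma
\end{equation}
with $v=0$ at $t=0$ and at $x=x_0$.

\emph{Barriers.} For $v=\lambda^2t^2\gamma(\eta)$, the left side of \eqref{veq} divided by $\lambda^2$ is
$$(2+2t)\gamma+\Big(\frac{\nu B^0_x}{\ell\lambda}-\frac\nu4\gamma'+O(\eta)\Big)\gamma'-\frac\nu4t^2\eta^2\gamma''.$$
By \eqref{sign}, the bracket is at least $\frac14$ when $\eta\le2\eta_0$ and $\gamma'\le8C_0\eta_0$. Given $N$, take
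$$\gamma(0)=0,\qquad \gamma'=\min(C_N\eta^N,8C_0\eta_0)\ \text{ on }[0,2\eta_0],$$
and $\gamma$ constant afterwards. If $C_N$ is large, the first branch occurs only where $N\eta$ is small, and the expression is at least $\gamma'/8\ge-\Gamma$ on $[0,2\eta_0]$. For $\eta\ge2\eta_0$ we have $\Gamma\ge0$, and the corner at $2\eta_0$ is concave. So this is a supersolution. In the same way $\gamma=-C_N\min(\eta/\eta_N,1)^N$ gives a subsolution, if $\eta_N$ is small and then $C_N$ is large.

Bounded solutions of Dirichlet problems with quadratic gradient growth continue smoothly \cite[Chapter V]{LSU}. Solving on bounded intervals and passing to a limit, we obtain a smooth solution of \eqref{veq} with
\begin{equation}\label{vbd}
|v|\le C_N\lambda^2t^2\min(\eta,1)^N\qquad\text{for every }N .
\end{equation}

\emph{Derivatives.} On bounded $x$-intervals, $v$ is smooth and flat at $t=0$. For large $x_1$, consider the cylinder $|x-x_1|\le t_1$, $t_1-t_1^2\le t\le t_1$. There $z=v/\ell_1^2$ satisfies
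$$z_t=\nu(z_{xx}+a_1z_x+a_2z_x^2)+a_0,\qquad \tfrac12\le a_2\le2 .$$
The functions $z$, $a_i$ and $\p_xa_i$ are bounded by $K=C(t_1^{-4}+\lambda(t_1)/\ell_1)$. As in \cite{SZ}, the function $P=z_x^2/(K+4-z)^2$ satisfies
$$P_t-\nu P_{xx}-\nu(a_1+2a_2z_x)P_x\le-2\nu P^2+CK^C(1+P^{3/2}),$$
and a cutoff argument gives $|z_x|\le CK^C$ on a smaller cylinder. We may now treat the equation as linear. Interior estimates at scale $K^{-C}$ bound each derivative of $v$, at the cost of a power of $K$, by the bounds for $v$ and for the source. Hence $v\in\Sy^2$. By \eqref{diff}, $B^1=B^0+v$ satisfies $\N(B^1)\in\Sy^3$.

\emph{The slope.} Let $U=B^1_x$ and $F=Q(B^1)=Q(B^0)-\lambda^2\Gamma$. Then
$$U_t=\nu\big(U_{xx}+\beta U_x+\ell^{-2}(2UU_x+U^2)\big)+F_x .$$
On $\{\ell\le\lambda^{3/2}\}$ and on $\{x=x_0\}$ we have $U\ge v_x\ge-C_1t\ell^2$. Elsewhere
$$|F_x|\le C(\lambda^4+\ell\lambda^2+\ell^2)\le C_1\ell^2.$$
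Also $U\to0$ uniformly as $t\to0$. Suppose that $U$ first touches $-2C_1t\ell^2-\epsilon$, where $\epsilon>0$. At that point $U_x=2C_1t\ell^2$, $U_{xx}\ge-2C_1t\ell^2$, and $2UU_x+U^2\ge-U_x^2$. The equation gives $-2C_1\ge-C_1-Ct$, which is false for small $T$. Hence $U\ge-2C_1t\ell^2$.
\end{proof}

\subsection{Higher order corrections}

\begin{proof}[Proof of Proposition \ref{axis}]
Let $d=2\ell^{-2}B^1_x$ and $\mathcal Pv=v_t-\nu(v_{xx}+(\beta+d)v_x)$. We claim that for $\mu\ge3$ and $F\in\Sy^\mu$, the equation $\mathcal Pv=F$ has a solution $v\in\Sy^\mu$.

By Lemma \ref{nonlin}, $d\ge-C$. Given $\epsilon\in(0,1)$, on $\{\ell\le\lambda^{1+\epsilon}\}$ and for small $t$ we also have $d\ge c\lambda^{-\epsilon}-C$, by \eqref{sign}. This dominates $\lambda_t/\lambda=t^{-2}$. Consequently, for $K$ large depending on $\mu$, $N$ and $\epsilon$,
$$\bar v=e^{Kt}t^N\ell^{\mu-\epsilon}\min\big(1,\ell/\lambda^{1+\epsilon}\big)^N$$
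satisfies $\mathcal P\bar v\ge\bar v$ on each branch of the minimum.

Since $|F|\le C\bar v$, the solution obtained from Dirichlet problems satisfies $|v|\le C\bar v$ for all $N$ and $\epsilon$. Moreover
$$\bar v\le Ct^N\ell^{\mu-(N+1)\epsilon}(1+\lambda/\ell)^{-N}.$$
Interior estimates lose only powers of $t^{-1}$, $1+\lambda/\ell$ and $\ell^{-\epsilon}$. This proves the claim.

Suppose $B\in B^1+\Sy^3$ and $\N(B)\in\Sy^\mu$, with $\mu\ge3$. Solve $\mathcal Pv=-\N(B)$. Then
$$Q(B+v)-Q(B)-\mathcal Pv=-\nu\ell^{-2}\big(2(B-B^1)_xv_x+v_x^2\big)\in\Sy^{\mu+1},$$
so $\N(B+v)\in\Sy^{\mu+1}$ by \eqref{diff}. After finitely many steps $\N(B)\in\Sy^{21}$, which gives (b). Since $B\in B^1+\Sy^3$, we have (c). Since $B\in B^0+\Sy^2$, we have (a) and (d), with $q_\infty=-\lambda b_\eta(0,t)/2$.
\end{proof}

\section{The exact solution}

\subsection{A complete approximate solution}\label{complete}
Multiply $B$ by a cutoff which vanishes for $x\le x_0+1$ and equals $1$ for $x\ge x_0+2$. Properties (a)--(d) persist. For small $T$, Proposition \ref{reduce} gives a pair $(\bar g,\xi)$ on $M\times[0,T]$. We add to $\bar g$ the term $\rho(s)|dw|^2$, where $\rho\ge0$ is supported in $s<2s_0$ and equals $(s-s_0)^{-2}$ near $s_0$.

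Each $\bar g(t)$ is complete. Indeed, it dominates a multiple of the complete base metric $(s^{-2}+\rho)|dw|^2$, and $|\nabla y|\le Cy$ for $y\ge1$ over compact subsets of the base. Since $B$ and $\jet$ vanish at $t=0$, the metric
$$g_0=\bar g(0)=\ell^2G^K+\rho|dw|^2$$
is K\"ahler.

Where $x$ is bounded, $\Rm(\bar g)$ and $E$ are bounded with all their derivatives. For large $y$ this follows from the homogeneity of \eqref{hom}. Near $s_0$ it follows by rescaling the coordinate $w$ by $s-s_0$. Altogether, in terms of $\bar g$,
\begin{equation}\label{bounds}
|\nabla^j\Rm|\le C_j\ell^{-2-j},\qquad |\nabla^jE|\le C_j\ell^{18-j}.
\end{equation}

\subsection{A barrier}
All geometric quantities in this subsection refer to $\bar g$. Write $\Box=\xi-\Delta$. Let $\kappa$ be the largest eigenvalue of $\Rm$ acting on symmetric two-tensors, with the convention $\Rm(\bar g)=\Ric$.

\begin{lma}\label{barrier}
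There is a smooth function $\Theta$ on $M\times[0,T]$ such that
$$\Box\Theta\ge(2\kappa-C)\Theta,\qquad C^{-1}\ell^8\le\Theta\le C\ell^6,$$
and $|\nabla\Theta|\le C\ell^{-3}\Theta$, $|\nabla^2\Theta|\le C\ell^{-4}\Theta$.
\end{lma}

\begin{proof}
The estimates below are trivial where $x$ is bounded, so we may assume that $\ell$ is small. Put
$$f=(1+|\zeta|^2)^{-1/2},\qquad K_0=2\ell^{-2}(1-u(y')),\qquad \delta=1+\ell^{-1}f.$$
Then $\delta^2\le C(1+K_0)$.

\emph{Step 1: the curvature.} In a rescaled chart the metric is $G_q+\ell_1h+O(\ell_1^2)$, where $h$ is affine in $(X',X_2)$. On a product with a flat factor, the linearized curvature component tangent to that factor involves only second derivatives of $h$ along it. So this component vanishes. Also, the curvature of $g^\infty$ is $O(\ell_1^2)$ in the chart, and the two metrics differ by an element of $\D$.

It follows that there is an orthonormal frame, with $e_1,e_2$ nearly tangent to the cigar, in which
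$$R_{1212}=K_0+O(\delta),\qquad R_{3434}=O(1),$$
and all other independent components are $O(\delta)$. Here $R_{ijij}$ denotes sectional curvature. Let $K=R_{1212}$ and $H=\sum_{i\le2<j}R_{ijij}$. The scalar curvature is $R=2K+2H+O(1)$, so
$$|\Ric|^2\ge\tfrac12(2K+H)^2\ge2K^2+2KH\ge KR-C(1+K_0).$$

The term $K_0$ acts on symmetric tensors with simple top eigenvalue $K_0$, and its other eigenvalues are $0$ and $-K_0$. On its unit top eigenvector the full quadratic form equals $K$. Hence $\kappa\le K+C\delta^2/K_0\le K+C$ when $K_0/\delta$ is large. Otherwise $K_0$ and $\delta$ are both bounded, and again $\kappa\le K+C$.

By \eqref{bounds}, $\Box R=2|\Ric|^2+O(1)$. Therefore
\begin{equation}\label{boxR}
\Box R\ge2KR-C(1+K_0),\qquad \kappa\le K+C,\qquad |R-2K_0|\le C\delta .
\end{equation}

\emph{Step 2: the weight.} Let $\sigma_1$ be smooth and nondecreasing, equal to the identity on $(-\infty,1]$ and constant on $[2,\infty)$. Put
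$$\tilde x=x+\nu qk^{-2}\sigma_1\big(\ell\sigma(y)\big).$$
In rescaled charts $(\tilde x-x_1)/\ell_1$ tends to $X'$. For $G_q$, the function $X'$ is harmonic, its gradient is orthogonal to the cigar, and $Y_qX'=-2\nu q/k$. For $g^\infty$, the function $\ell y$ has bounded gradient and Laplacian on $\{0\le\ell y\le2\}$, and its derivative along worldlines is $-2k/\ell-m$. Combining the two descriptions as in Section \ref{prof}, we obtain
\begin{equation}\label{xt}
\xi\tilde x=-\frac{2\nu q}{k\ell}\sigma_1'+O(1)\le C,\qquad |\nabla\tilde x|+|\Delta\tilde x|\le C,
\end{equation}
\begin{equation}\label{cross}
|\langle\nabla R,\nabla\tilde x\rangle|\le C_2(1+\ell^{-2}f),\qquad |\langle\nabla f,\nabla\tilde x\rangle|\le C .
\end{equation}
The upper bound for $\xi\tilde x$ uses Proposition \ref{axis}(c). In \eqref{cross}, the leading terms, of order $\ell^{-3}$ and $\ell^{-1}$, vanish by orthogonality.

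\emph{Step 3: conclusion.} By \eqref{Ginf}, $\Box f\ge\frac12\ell^{-2}f$ for $y_0\le y\le c/\ell$, if $y_0$ is large and $c$ and $|q|$ are small. For $y\le y_0$ we have $|\Box f|+\ell^{-2}f\le CK_0$. For $y\ge c/\ell$ both terms are bounded. So everywhere
$$\Box f\ge\tfrac12\ell^{-2}f-C(1+K_0).$$
Let $S=R+\Lambda(1+f)$, where $\Lambda\ge16C_2$ is so large that $S$ is comparable to $1+K_0$. Put $\Theta=Se^{-4\tilde x}$. By \eqref{boxR}--\eqref{cross},
$$e^{4\tilde x}\Box\Theta=\Box S+8\langle\nabla S,\nabla\tilde x\rangle-4S\,\Box\tilde x-16S|\nabla\tilde x|^2\ge(2K-C)S .$$
This gives the first assertion. The others follow from \eqref{bounds}, $|\tilde x-x|\le C$ and $|\nabla^2\tilde x|\le C/\ell$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We first take $n=2$.

\emph{Existence.} We look for $g=\bar g+h$, with $h(0)=0$, solving the Ricci--DeTurck equation
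\begin{equation}\label{RDT}
L_\xi g=-2\Ric(g)+L_Vg,\qquad V^l=g^{ij}\big(\Gamma(g)^l_{ij}-\Gamma(\bar g)^l_{ij}\big).
\end{equation}
This is \eqref{RF} with $\p_{\mathfrak t}=\xi-V$. It is a strictly parabolic system for $h$ with source $-E$.

Exhaust $M$ by smooth compact domains invariant under rotations of $\zeta$. On each, impose $h=0$ on the boundary and cut off the source near the boundary. We use the standard facts that this problem has a unique smooth solution for as long as $|h|$ stays below a small dimensional constant, and that such a bound gives interior estimates for all derivatives \cite{Shi1,Si}. The time dependence of $\bar g$, the drift and the source only add smooth lower order terms.

The usual computation gives, in terms of $\bar g$,
\begin{align*}
(\xi-g^{ij}\nabla_i\nabla_j)|h|^2\le{}&-(2-C|h|)|\nabla h|^2+4\kappa|h|^2\\
&+C|\Rm||h|^3+C|E||h| .
\end{align*}
Let $\omega=(K_1t+\epsilon)e^{K_2t}\Theta$. Given $K_1$ and $K_2$, we take $T$ and $\epsilon$ so small that $\omega\le\ell^6$ and $\omega$ is below the dimensional constant. Suppose that $|h|$ first touches $\omega$. At that point $|\nabla h|\ge|\nabla\omega|$. By Lemma \ref{barrier} and \eqref{bounds},
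\begin{align*}
0&\le(\xi-g^{ij}\nabla_i\nabla_j)(|h|^2-\omega^2)\\
&\le4\kappa\omega^2-2\omega\Box\omega+C\omega\big(|\nabla\omega|^2+\omega|\nabla^2\omega|+\ell^{-2}\omega^2+|E|\big)\\
&\le(C-2K_2)\omega^2+(C-2K_1)\Theta\omega .
\end{align*}
This is impossible if $K_1,K_2>C$.

Passing to a limit, we obtain a smooth rotation invariant solution of \eqref{RDT} on $M\times[0,T]$ with $|h|\le Ct\ell^6$. This proves (i). Interior estimates at scale $\ell$ give
\begin{equation}\label{hest}
|\nabla^jh|\le C_j\ell^{6-j},\qquad |V|\le C\ell^5 .
\end{equation}

\emph{The K\"ahler condition.} Fix $t>0$ and suppose that $g(t)$ has a parallel orthogonal complex structure $J$. Then $J$ commutes with the Ricci endomorphism.

Use rescaled charts with $x_1\to\infty$. The metrics converge smoothly on compact sets to $G_q$, with $q=q_\infty(t)>0$. Along a subsequence, $J$ converges to a parallel complex structure $J_\infty$. It preserves the image of $\Ric(G_q)$, which is tangent to the cigar. So for $y\ge1$, by \eqref{tilt},
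\begin{equation}\label{Jtip}
J_\infty\p_\theta=\pm\big(k\,\p_y-\nu qk^{-1}\p_{X_1}\big).
\end{equation}

Now follow the $y$-line through $X=0$ from $y=1$ to $y_1=3\log(1/\ell_1)$. By \eqref{Ginf} and \eqref{hest}, the Christoffel symbols in the coordinates $(y,\tilde\theta,X)$ are $O(e^{-y}+\ell_1)$ there. Since $J$ is parallel, $J\p_\theta$ at $y=y_1$ also converges to the vector \eqref{Jtip}.

At $y=y_1$, the Ricci endomorphism of $g(t)$ differs from that of $g^\infty$ by $O(\ell_1^{-2}e^{-y_1}+\ell_1^4)$, which tends to zero. By \eqref{hom}, the latter has kernel $\operatorname{span}(\p_y,\p_\theta)$, and its other eigenvalue is $-3\nu/2$. Hence the limit of $J\p_\theta$ lies in this plane. This contradicts \eqref{Jtip}, because $q\ne0$. We have proved (ii).

\emph{Worldlines.} By \eqref{xt} and \eqref{hest}, $\p_{\mathfrak t}\tilde x\le C$. So $x$ stays bounded along a forward worldline. Where $x$ is bounded, $\p_{\mathfrak t}$ differs from $\p_t-\ell^{-2}A_t\p_y$ by a vector field of bounded length. Thus $w$ stays in a compact subset of the base, and then $dy/dt\le Cy$ for $y\ge1$. The worldline therefore extends to time $T$.

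By rotational symmetry, $\p_{\mathfrak t}$ is tangent to the axis. There $\tilde x=x$, and \eqref{xt} gives
$$\frac{d\ell}{dt}=\frac{\nu q}{k}+O(\ell).$$
Let $0<t'<t''\le T$. By Proposition \ref{axis}(d), the right side is at least some $c>0$ on $[t',t'']$ when $\ell$ is small. Take a point of the axis at time $t''$ with $\ell$ small and $\ell<c(t''-t')$. Followed backward, its worldline leaves $M$ before reaching time $t'$. This proves (iii).

For $n>2$, take the product with flat $\C^{n-2}$. The proof of (ii) is unchanged, since the enlarged kernel of $\Ric(g^\infty)$ still does not contain the vector \eqref{Jtip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By taking products, we may assume $n=3$. We delete the variables $\varphi$ and $X_2$ and put $\varrho=1+t$. Then \eqref{hom} becomes
$$g^\infty=e^xda^2+e^{-x}d\theta^2+\varrho\,dx^2 .$$
This is a locally homogeneous Ricci flow, since its Ricci tensor is $-\frac12dx^2$.

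Replace $G^K$ by any admissible profile for $B=0$ which equals $G_0$ at $\ell=0$. Lemma \ref{lin} and the recursion in Proposition \ref{reduce} are unchanged. They give \eqref{N}, except that the $N_j$ need not vanish at $\jet=0$.

Fix a small constant $q_0>0$ and take $B=\sum_{j=0}^{20}B_j(t)\ell^j$, with
$$B_1=-2q_0,\qquad B_0'=2\sqrt{1+\nu q_0^2}-2.$$
Then $q=q_0+O(\ell)$, and $\jet$ is smooth up to $\ell=0$. For $j\ge1$, the coefficient of $\ell^j$ in $\N(B)$ is a nonzero multiple of $B_{j+1}$ plus terms determined by $B_0,\dots,B_j$. So we can arrange $\N(B)=O(\ell^{20})$.

This defines $(\bar g,\xi)$ for large $x$. By a partition of unity in $x$, join it to the pair $(\ell^2G^K+\rho\,ds^2,\ \p_t-2\ell^{-2}\p_y)$. By \eqref{Ginf}, on a bounded $x$-interval the two metrics are uniformly equivalent, and the two pairs differ by tensors bounded with all derivatives. So the result is complete and satisfies \eqref{bounds}.

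Cut off $\tilde x-x$ in the same way. Since $q>0$ for large $x$, Lemma \ref{barrier} holds as before, with $R_{3434}$ absent. The existence and worldline parts of the previous proof then give (i) and (iii).
\end{proof}

\end{document}
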